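\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\T{\mathbf{T}}
\def\Pol{\mathcal{P}}
\def\Re{\operatorname{Re}}

\title{On the holes of random amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number of components of the complement of the amoeba of a
random hypersurface of large degree $d$, in every dimension $n\geq 2$. For plane curves the
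expected number is $3d+\kappa+o(1)$ for a constant $\kappa>0$. The number of holes of the
amoeba, which can be as large as the genus, converges in distribution. Furthermore, we find the
order of the exponent in the probability that a given lattice point is the order of a component,
and in the probability that the closed coamoeba is not the whole torus.
\end{abstract}

\maketitle

\section{Introduction}

Amoebas, i.e., images of hypersurfaces of $(\CC^\times)^n$ under the map
$z\mapsto(\log|z_1|,\dots,\log|z_n|)$, were introduced by Gelfand, Kapranov, and Zelevinsky
\cite{GKZ94}. The basic invariant of an amoeba is the number of components of its complement.
These components are convex, and Forsberg, Passare, and Tsikh \cite{FPT00} assigned to each of
them a lattice point of the Newton polytope, its \emph{order}, in an injective manner.
For a generic plane curve of degree $d$ there are $3d$ unbounded components and at most
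$\binom{d-1}{2}$ bounded ones, which we call \emph{holes}. The upper bound is attained by Harnack
curves \cite{Mik00}, and hence on an open set of polynomials.

The problem solved in this article is to find the number of components for a \emph{typical}
hypersurface. We use the unitarily invariant, or Kostlan, ensemble
\begin{equation}\label{eqn:F}
F(Z)=\sum_{\alpha\in\Delta_d}a_\alpha\sqrt{\frac{d!}{\alpha!}}\;Z^\alpha,
\qquad \Delta_d=\{\alpha\in\NN^{n+1} : |\alpha|=d\},
\end{equation}
where the $a_\alpha$ are independent standard complex Gaussian variables.
Here $\NN=\{0,1,\dots\}$, and $n\geq2$ throughout.

Amoebas of random polynomials have been studied from several points of view.
Shiffman and Zelditch \cite{SZ04} considered their tentacles.
Bayraktar and Ki\c{s}isel \cite{BK23} showed that the expected area of a plane amoeba, counted with
multiplicity, is $\pi^2d$. Ki\c{s}isel and Welschinger \cite{KW24} showed that the expected
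area itself is of order $(\log d)^2$. The analogous counting problem for the real locus of a random
real hypersurface has an answer of order $d^{n/2}$, by Gayet and Welschinger \cite{GW14,GW16}.
For the expected number of holes of a random plane amoeba we know of no earlier estimate
that improves on the deterministic range from $0$ to $\binom{d-1}2$.

We regard orders as points of $\Delta_d$. The points with at most two non-zero entries, that is,
the lattice points on the edges of the simplex, are almost surely orders. For any $\nu\in\Delta_d$ put
\[
w(\nu)=\min_{0\leq j\leq n}\ \prod_{i\neq j}\sqrt{1+\nu_i}.
\]
Our principal estimate is uniform in the degree.

\begin{theorem}\label{thm:Order}
There are constants $c,C>0$, depending only on $n$, such that for every $d$ and every
$\nu\in\Delta_d$ with at least three non-zero entries,
\[
e^{-Cw(\nu)}\ \leq\ \PP\big(\nu\text{ is an order of }F\big)\ \leq\ Ce^{-cw(\nu)}.
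\]
\end{theorem}

Thus, apart from the edges, only lattice points close to a vertex of the simplex matter.
Near each vertex, $F$ is approximated by the Gaussian entire function
\[
f_\infty(\zeta)=\sum_{\alpha\in\NN^n}a_\alpha\frac{\zeta^\alpha}{\sqrt{\alpha!}}.
\]
Orders of entire functions are defined in \S\ref{sec:order}. Let $X$ be the number of orders of
$f_\infty$ with at least two non-zero entries. We can now state the main result.

\begin{theorem}\label{thm:Main}
Write the number of components of the complement of the amoeba of $F$ as
\[
(n+1)+\binom{n+1}{2}(d-1)+H_d.
\]
As $d\to\infty$, the variable $H_d$ converges, in distribution and with all its moments, to a sum
of $n+1$ independent copies of $X$. The variable $X$ is unbounded, and all its moments are finite.
\end{theorem}

A component is bounded if and only if its order is an interior point of the Newton polytope
\cite{FPT00}. For $n=2$ we obtain the following.

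\begin{corollary}\label{cor:Plane}
The number of holes of the amoeba of a random plane curve of degree $d$ converges in distribution.
The expected number of components of the complement is $3d+\kappa+o(1)$, where
$\kappa=3\,\EE X$ is finite and positive.
\end{corollary}

We do not compute $\kappa$. The method also applies to the coamoeba, which is the image of the
hypersurface under the argument map to $\T^n=(\RR/2\pi\ZZ)^n$.

\begin{theorem}\label{thm:Coamoeba}
There are constants $c,C>0$, depending only on $n$, such that the probability that the closed
coamoeba of $F$ is a proper subset of\/ $\T^n$ lies between $e^{-Cd^{n/2}}$ and $Ce^{-cd^{n/2}}$.
\end{theorem}

The upper bounds rest on winding numbers. A small loop along which $F$ has winding number one
forces a zero on every disc that it bounds, and a large torus has room for many such loops. To
exploit this we use the barrier and concentration method of Nazarov and Sodin \cite{NS09}. A small
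torus is often free of zeros, but if its order is large then Jensen's inequality forces many
coefficients to be small. Jensen's formula and a dominating monomial are used in a similar way for
hole probabilities of Gaussian analytic functions in \cite{ST05,SZZ08}.

\section{The amoeba and the order map}\label{sec:order}

Let $f$ be an entire function on $\CC^l$, where $l\leq n$. For $\rho\in\RR^l_{>0}$ let
$T_\rho=\{\zeta : |\zeta_i|=\rho_i\text{ for all }i\}$. We say that $f$ \emph{has order $\nu$ on
$T_\rho$} if $f$ has no zero on $T_\rho$ and has winding number $\nu_i$ along the $i$th circle of
$T_\rho$. If this holds for some $\rho$, then $\nu$ is \emph{an order of} $f$. For a polynomial, two
points outside the amoeba have the same order if and only if they lie in the same component
\cite{FPT00}. Counting components is therefore the same as counting orders.

For the form $F$, the winding numbers in $Z_0,\dots,Z_n$ add up to $d$. Its orders are thus points
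of $\Delta_d$, and setting $Z_j=1$ amounts to deleting the $j$th entry.

\begin{lemma}\label{lem:Face}
If $f$ has order $(\nu',0)$ on $T_{(\rho',\rho_l)}$, then $f(\,\cdot\,,0)$ has order $\nu'$ on
$T_{\rho'}$. The converse holds for all sufficiently small $\rho_l$.
\end{lemma}

\begin{proof}
By the argument principle, $f$ has no zero on $T_{\rho'}\times\{|\zeta_l|\leq\rho_l\}$, and we can
shrink $\rho_l$ to zero. The converse follows by continuity.
\end{proof}

The restriction of $F$ to a coordinate line has, almost surely, $d$ roots in $\CC^\times$ with distinct
moduli. Hence all $(n+1)+\binom{n+1}2(d-1)$ lattice points on the edges of the simplex are orders.
It follows that $H_d$ is almost surely the number of orders with at least three non-zero entries.

Let $M_\rho(f)$ and $\|f\|_\rho$ be the geometric and the quadratic mean of $|f|$ on $T_\rho$.
Since $\log|f|$ is plurisubharmonic, the Ronkin function $\log M_\rho(f)$ is convex in $\log\rho$.
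If $f$ has order $\nu$ on $T_\rho$, then its gradient at $\log\rho$ is $\nu$; see, e.g., \cite{PR04}.
In that case we have, for every $R\in\RR^l_{>0}$ and in multi-index notation,
\begin{equation}\label{eqn:Jensen}
|f(0)|\leq M_\rho(f)\leq(\rho/R)^\nu M_R(f)\leq(\rho/R)^\nu\|f\|_R.
\end{equation}
We put $\theta=3^{-n}/2$.

\begin{lemma}\label{lem:Coefficients}
Let $g=\sum g_\beta\zeta^\beta$ have order $\nu$ on $T_\rho$. Assume that $\rho_i\leq\delta R_i$ for
all $i$, where $\delta\leq1$. If $\beta_i\leq\theta\nu_i$ for all $i$, then
\[
|g_\beta|R^\beta\leq2\cdot3^n\,2^{|\beta|}\,\delta^{\theta|\nu|}\,\|g\|_R.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in T_{\rho/2}$. The Poisson kernel $P$ on $T_\rho$ of the point $\zeta$ satisfies
$2\theta\leq P\leq3^n$. Hence $P=2\theta+(1-2\theta)P'$ for a probability density
$P'\leq2\cdot3^n$. By subharmonicity in each variable and concavity of the logarithm,
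\[
\log|g(\zeta)|\leq2\theta\log M_\rho(g)+(1-2\theta)\log\big(2\cdot3^n\|g\|_\rho\big).
\]
Using \eqref{eqn:Jensen} and $\|g\|_\rho\leq\|g\|_R$, we find that
$|g|\leq2\cdot3^n(\rho/R)^{2\theta\nu}\|g\|_R$ on $T_{\rho/2}$. Cauchy's estimate gives
\[
|g_\beta|R^\beta\leq2\cdot3^n\,2^{|\beta|}(\rho/R)^{2\theta\nu-\beta}\|g\|_R,
\]
and $2\theta\nu_i-\beta_i\geq\theta\nu_i$ for all $i$.
\end{proof}

\section{Local estimates for random polynomials}\label{sec:local}

From now on $c$ and $C$ are positive constants that depend only on $n$, unless otherwise stated.
They may change from line to line. In this section $d$ is assumed to be sufficiently large.

\subsection{The local model}
We rescale the affine coordinates by $\sqrt d$. For $0\leq e\leq d$ and $0\leq l\leq n$, let
$\Pol_e$ be the space of polynomials
\[
f(\zeta)=\sum_{\alpha\in\NN^l,\ |\alpha|\leq e}a_\alpha
\sqrt{\frac{e!}{(e-|\alpha|)!\,\alpha!\,d^{|\alpha|}}}\;\zeta^\alpha
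\]
with the norm $\|f\|^2=\sum|a_\alpha|^2$. Note that the square root is at most $1/\sqrt{\alpha!}$.
A \emph{random} element of $\Pol_e$ has independent standard complex Gaussian $a_\alpha$, and its
covariance is $(1+\<\zeta,\zeta'\>/d)^e$. For $l=n$ and $e=d$ it is $F(1,\zeta/\sqrt d)$. We write
\[
[f](\zeta)=|f(\zeta)|\,\big(1+|\zeta|^2/d\big)^{-e/2}.
\]
This is the modulus of the corresponding form at a unit vector, and $[f]\leq\|f\|$.

Let $B\subset\CC^l$ be the closed ball of radius $n$ about the origin. A \emph{base point} is a point
$p\in\CC^l$ with $|p_i|\leq2\sqrt d$ for all $i$. A set of base points is \emph{separated} if its
points have mutual distances at least one. For a base point $p$ put
\[
s=1+\frac{|p|^2}{d},\qquad\lambda(u)=\frac{\<u,p\>}{sd},\qquad
f_p(u)=\frac{f(p+u)}{s^{e/2}\,(1+\lambda(u))^{e}}.
\]
Then $1\leq s\leq4n+1$ and $|\lambda(u)|\leq|u|/(2\sqrt d)$, so that $f_p$ is holomorphic near $2B$.
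Let $L$ be the linear map which multiplies $p$ by $s^{-1}$ and $p^\perp$ by $s^{-1/2}$, and let
$\varphi(u)=Lu/(1+\lambda(u))$. A direct computation gives
\[
\EE\,f_p(u)\overline{f_p(v)}=\big(1+\<\varphi(u),\varphi(v)\>/d\big)^e.
\]
Hence $f_p$ has the same law as $f\circ\varphi$. Comparing variances, we also see that
$[f](p+u)=|f_p(u)|(1+|\varphi(u)|^2/d)^{-e/2}$. In particular,
\begin{equation}\label{eqn:Compare}
c\,|f_p(u)|\leq[f](p+u)\leq|f_p(u)|\qquad\text{for }u\in2B.
\end{equation}

\begin{lemma}\label{lem:Local}
Let $d/2\leq e\leq d$, and let $p$ be a base point.
\begin{enumerate}[\upshape(a)]
\item For random $f\in\Pol_e$ we have $\EE\sup_B|f_p|^2\leq C$.
\item For each $\varepsilon>0$ there are $c_\varepsilon>0$ and $d_\varepsilon$ with the following
property. If $d\geq d_\varepsilon$ and $h$ is a complex affine function with $\sup_B|h|\leq2n$, then
$\PP(\sup_B|f_p-h|<\varepsilon)\geq c_\varepsilon$.
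\item If\/ $\Pi$ is separated, then $\sum_{p\in\Pi}\sup_B|f_p|^2\leq C\|f\|^2$ for all $f\in\Pol_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. On $B$ we have $|\varphi|\leq2n$, and therefore
\[
\Big|f\circ\varphi-a_0-\sqrt{e/d}\,\sum_{i=1}^la_i\varphi_i\Big|
\leq\sum_{\alpha\in\NN^l,\ |\alpha|\geq2}|a_\alpha|\frac{(2n)^{|\alpha|}}{\sqrt{\alpha!}},
\]
where $a_1,\dots,a_l$ are the variables of the linear terms, and where we have completed the
$a_\alpha$ to an infinite independent family. The right hand side does not depend on $d$, $e$, or $p$.
It has a finite second moment, which gives (a). Being a convergent sum of independent terms, each of
which can be arbitrarily small, it is less than $\varepsilon/2$ with positive probability.

Since $L^{-1}$ is bounded, there are bounded values of $a_0,\dots,a_l$ for which
$a_0+\sqrt{e/d}\sum a_i(Lu)_i=h(u)$. The probability that $(a_0,\dots,a_l)$ falls in a ball of fixed
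radius about these values is bounded from below. As $\varphi-L=O(d^{-1/2})$ on $B$, we obtain (b).

For (c), the mean value inequality and \eqref{eqn:Compare} give
$\sup_B|f_p|^2\leq C\int_{p+2B}[f]^2$. The balls $p+2B$ have bounded overlap, and $|\zeta|^2/d$ is
bounded on them. It remains to use the identity
\[
\|f\|^2=\frac{(e+l)!}{e!\,(\pi d)^l}\int_{\CC^l}\frac{[f]^2}{(1+|\zeta|^2/d)^{l+1}},
\]
in which the constant factor is at least $(2\pi)^{-l}$.
\end{proof}

\subsection{Two Gaussian inequalities}
Let $\Phi\geq0$ be a $K$-Lipschitz function of a standard complex Gaussian vector. Gaussian
concentration \cite{Led01} states that $\PP(|\Phi-\EE\Phi|\geq t)\leq2e^{-t^2/K^2}$. In particular,
the variance of $\Phi$ is at most $2K^2$. It follows that, with absolute constants,
\begin{align}
\EE\Phi^2\geq A\quad&\Longrightarrow\quad\PP(\Phi^2\leq A/4)\leq Ce^{-cA/K^2},\label{eqn:Lower}\\
\EE\Phi^2\leq A\quad&\Longrightarrow\quad\PP(\Phi^2\geq4A)\leq2e^{-A/K^2}.\label{eqn:Upper}
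\end{align}
We also use the Gaussian correlation inequality \cite{Roy14}. It states that, for a centered Gaussian
measure, the measure of an intersection of closed symmetric convex sets is at least the product of
their measures.

\begin{lemma}\label{lem:SmallBall}
There is a constant $M=M(n)$ such that the following holds. Let $S$ be a set of unit vectors of
$\CC^{n+1}$ whose image in projective space is covered by $N$ balls $p+B$, each centered at a base
point of one of the $n+1$ rescaled charts. Then $\PP(\sup_S|F|\leq M)\geq2^{-N}$. The same holds if
one term is deleted from \eqref{eqn:F}.
\end{lemma}

\begin{proof}
For a single ball this follows from Lemma~\ref{lem:Local}(a), \eqref{eqn:Compare}, and Markov's
inequality. Deleting a term is a conditional expectation, so it does not increase the second moment
of the supremum. The general case follows from the correlation inequality.
\end{proof}

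\subsection{Zeros of index one}
Let now $l=n$ and $e=d$. For a base point $p$ with $p_1p_2\neq0$ put
\[
h_p(u)=\frac{|p_1|}{p_1}\,u_1+i\,\frac{|p_2|}{p_2}\,u_2.
\]

\begin{definition}
Let $0<\tau\leq1$. A \emph{$\tau$-disc at $p$} is the image of a map $p+\psi$, where
$\psi\colon\{\sigma\in\CC : |\sigma|\leq\tau\}\to B$ is continuous and, for some $\xi$ of modulus one,
\[
|h_p(\psi(\sigma))-\xi\sigma|\leq\tau/4\qquad\text{whenever }|\sigma|=\tau.
\]
\end{definition}

\begin{proposition}\label{pro:Discs}
Fix $\tau$, let $d$ be sufficiently large, and let $\Pi$ be a separated set of base points with
$p_1p_2\neq0$. Then, with probability at least $1-Ce^{-c|\Pi|}$, there is a point $p\in\Pi$ such
that $f$ has a zero on every $\tau$-disc at $p$. The constants depend only on $n$ and $\tau$.
\end{proposition}

\begin{proof}
Define $\Phi\geq0$ by
\[
\Phi(f)^2=\sum_{p\in\Pi}\max\Big(0,\ \frac\tau2-\sup_B|f_p-h_p|\Big)^2.
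\]
By Lemma~\ref{lem:Local}(c) the function $\Phi$ is $C$-Lipschitz. By Lemma~\ref{lem:Local}(b), with
$\varepsilon=\tau/4$, we have $\EE\Phi^2\geq c|\Pi|$. Thus \eqref{eqn:Lower} shows that $\Phi>0$ with
the stated probability. In that case $\sup_B|f_p-h_p|<\tau/2$ for some $p$. For any $\tau$-disc at
this point, $|f_p(\psi(\sigma))-\xi\sigma|<|\sigma|$ on the circle $|\sigma|=\tau$. Hence
$f_p\circ\psi$ has winding number one along the circle, and it has a zero inside.
\end{proof}

In both applications below we write $\sigma=\sigma_1+i\sigma_2$ with $\sigma_1,\sigma_2$ real, and we
set $\sigma_j=0$ for $j>2$.

\section{Intermezzo: Random coamoebas fill the torus}

The coamoeba gives the most direct application of these estimates. Here and in the next section we
may assume that $d$ is large. Indeed, each bounded range of $d$ involves only finitely many events.
For these, the upper bounds hold after increasing $C$, and the lower bounds hold because the events
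contain non-empty open sets of polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:Coamoeba}]
Choose a set of $O(d^{n/2})$ points $\phi\in\T^n$ such that every $\phi'\in\T^n$ satisfies
$\max_j|\phi_j-\phi'_j|\leq1/(16\sqrt d)$ for one of them. For each $\phi$ in this set, let $\Pi$
consist of the points $p=(m_je^{i\phi_j})_j$ with integers $2\leq m_j\leq\sqrt d$. For $\phi'$ close
to $\phi$ as above, put
\[
\psi_j(\sigma)=(m_j+\sigma_j)e^{i\phi'_j}-m_je^{i\phi_j},\qquad|\sigma|\leq1.
\]
Then $|e^{-i\phi_j}\psi_j(\sigma)-\sigma_j|\leq1/8$. Hence $p+\psi$ is a $1$-disc at $p$, and all its
points have argument $\phi'$. By Proposition~\ref{pro:Discs}, the coamoeba equals $\T^n$ outside an
event of probability at most $Cd^{n/2}e^{-cd^{n/2}}$. This proves the upper bound.

For the lower bound, let $S$ be the set of unit vectors with non-negative real coordinates. Let
$\Lambda\subset S$ be a maximal set with mutual distances at least $d^{-1/2}$, and put
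$G(Z)=\sum_{q\in\Lambda}\<Z,q\>^d$. On $S$ all terms are non-negative, and
$G\geq(1-\frac1{2d})^d\geq\frac12$. Moreover,
\[
\|G\|^2=\sum_{q,q'\in\Lambda}\<q,q'\>^d\leq\sum_{q,q'\in\Lambda}e^{-d|q-q'|^2/2}
\leq C|\Lambda|\leq Cd^{n/2}.
\]
By Lemma~\ref{lem:SmallBall}, the symmetric set $\mathcal K=\{F:\sup_S|F|\leq M\}$ has probability at
least $e^{-Cd^{n/2}}$. Translating the Gaussian density and using the symmetry, we obtain
\[
\PP(F\in\mathcal K+3MG)\geq e^{-9M^2\|G\|^2}\,\PP(\mathcal K)\geq e^{-Cd^{n/2}}.
\]
On this event $\Re F\geq M/2$ on $S$. As $S$ is compact, a neighborhood of $0\in\T^n$ is then disjoint
from the coamoeba.
\end{proof}

\section{The orders of a random polynomial}

The torus on which an order is attained is not known in advance, so we must treat all tori
simultaneously. For $\nu\in\NN^n$ put $W(\nu)=\prod_{i=1}^n\sqrt{1+\nu_i}$.

\begin{proposition}\label{pro:Chart}
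Let $f(\zeta)=F(1,\zeta/\sqrt d)$. Let $\nu\in\NN^n$ have at least two non-zero entries and satisfy
$|\nu|\leq d$, and let $t\geq0$. The probability that $f$ has order $\nu$ on some torus $T_\rho$ with
$t\leq\max_i\rho_i\leq\sqrt d$ is at most $Ce^{-c(W(\nu)+t)}$.
\end{proposition}

\begin{proof}
Put $R_i=\sqrt{\nu_i}/2$. Let $\delta\in(0,1]$ be a constant, depending only on $n$, which will be
chosen in the first case below. We sort the tori according to the set
\[
D=\{i:\rho_i<\delta R_i\}.
\]
Note that $\nu_i\geq1$ for $i\in D$. For a vector $m$ of positive radii, let $\Pi(m)\subset T_m$ be a
product of sets of $\lceil m_i\rceil$ equally spaced points on the circles of $T_m$. This set is separated.

\smallskip
\underline{Case 1:} $D\neq\emptyset$. Fix $D$, and fix the integer vector
$m=(\lceil\rho_i\rceil)_{i\notin D}$. Put $\Pi=\Pi(m)$, which is a single point if $D$ contains all
indices. Write $\zeta=(\zeta_D,\zeta')$ and $\rho=(\rho_D,\rho')$, and expand
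\[
f=\sum_{\gamma\in\NN^D,\ |\gamma|\leq d}b_\gamma\,\zeta_D^\gamma\,f^\gamma(\zeta'),\qquad
b_\gamma^2=\frac{d!}{(d-|\gamma|)!\,\gamma!\,d^{|\gamma|}}.
\]
The $f^\gamma$ are random elements of $\Pol_{d-|\gamma|}$, and $\|f\|^2=\sum\|f^\gamma\|^2$. Let
\[
k=\sum_{i\in D}\nu_i,\qquad q_\gamma=e^{-k/4}\,\frac{R_D^{2\gamma}}{\gamma!},\qquad
I=\{\beta\in\NN^D:\beta_i\leq\theta\nu_i\text{ for all }i\in D\}.
\]
The $q_\gamma$ are the weights of a product of Poisson distributions, and
$c\prod_{i\in D}\nu_i\leq|I|\leq2^k$.

Suppose that $f$ has order $\nu$ on $T_\rho$, and let $\zeta'\in T_{\rho'}$. Then
$g=f(\,\cdot\,,\zeta')$ has order $\nu_D$ on $T_{\rho_D}$. With $r=1+|\zeta'|^2/d\in[1,n+1]$, its
coefficients satisfy $|g_\gamma|^2=b_\gamma^2\,r^{d-|\gamma|}\,[f^\gamma](\zeta')^2$. For $\beta\in I$
we have $|\beta|\leq d/2$, so that $b_\beta^2\geq2^{-|\beta|}/\beta!$, and we also have
$R_D^{2\beta}\geq4^{-|\beta|}\beta!$. Hence, for all $\gamma$ and all $\beta\in I$,
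\[
|g_\gamma|^2R_D^{2\gamma}\leq r^de^{k/4}q_\gamma\,[f^\gamma](\zeta')^2
\quad\text{and}\quad
|g_\beta|^2R_D^{2\beta}\geq r^d(8n+8)^{-k}\,[f^\beta](\zeta')^2.
\]
Since $\|g\|_{R_D}^2=\sum|g_\gamma|^2R_D^{2\gamma}$ and $k\geq1$, Lemma~\ref{lem:Coefficients} gives
\begin{equation}\label{eqn:Pointwise}
[f^\beta](\zeta')^2\leq\big(C_0\delta^{2\theta}\big)^k\sum_\gamma q_\gamma\,[f^\gamma](\zeta')^2,
\qquad\beta\in I,
\end{equation}
where $C_0$ depends only on $n$. Define $U,V\geq0$ by
\[
U^2=\sum_{\beta\in I}\sum_{p\in\Pi}\inf_{p+B}\,[f^\beta]^2
\quad\text{and}\quad
V^2=\sum_\gamma q_\gamma\sum_{p\in\Pi}\sup_{p+B}\,[f^\gamma]^2.
\]
These functions of $f$ depend on $\rho$ only through $D$ and $m$. Every ball $p+B$ meets $T_{\rho'}$,
and so \eqref{eqn:Pointwise} implies that
\begin{equation}\label{eqn:UV}
U^2\leq\big(C_0\delta^{2\theta}\big)^k\,|I|\,V^2.
\end{equation}

We claim that $U$ and $V$ are $C$-Lipschitz, and that
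\[
\EE U^2\geq c_1|I||\Pi|\quad\text{and}\quad\EE V^2\leq C_1|\Pi|,
\]
with constants independent of $\delta$. For $U$ this follows from \eqref{eqn:Compare} and
Lemma~\ref{lem:Local}(b) and (c), where we take $h=1$ and $\varepsilon=1/2$. For the terms of $V$
with $|\gamma|\leq d/2$ it follows from parts (a) and (c). The remaining terms have total weight
\[
\sum_{|\gamma|>d/2}q_\gamma\leq2^{-d/2}\sum_\gamma2^{|\gamma|}q_\gamma
\leq2^{-d/2}e^{k/4}\leq\big(e^{1/4}/\sqrt2\big)^d,
\]
which decays exponentially. For them it suffices to use the crude bounds
$[f^\gamma]\leq\|f^\gamma\|$, $\EE\|f^\gamma\|^2\leq(d+1)^n$, and $|\Pi|\leq(2\sqrt d)^n$. This proves
the claim.

Now choose $\delta$ so that $2C_0\delta^{2\theta}\leq\min(1,c_1/(16C_1))$. As $|I|\leq2^k$, the
inequality \eqref{eqn:UV} forces
\[
U^2\leq\tfrac14c_1|I||\Pi|\quad\text{or}\quad V^2\geq4C_1|I||\Pi|.
\]
By \eqref{eqn:Lower} and \eqref{eqn:Upper}, this has probability at most $Ce^{-c|I||\Pi|}$.

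For $i\in D$ we have $\rho_i\leq\nu_i$, and for $i\notin D$ we have
$m_i\geq\max(1,\rho_i)\geq c\sqrt{1+\nu_i}$. Thus $|I||\Pi|\geq c(W(\nu)+t)$ for every pair $(D,m)$
that occurs. The probability for such a pair is therefore at most
\begin{equation}\label{eqn:Summable}
Ce^{-c(W(\nu)+t)}\exp\Big(-c\prod_i\lceil m_i\rceil\Big),
\end{equation}
and the last factor is summable over $m$.

\smallskip
\underline{Case 2:} $D=\emptyset$. We may assume that $\nu_1,\nu_2\geq1$, so that
$\rho_1,\rho_2\geq\delta/2$. Put $\tau=\delta/8$ and $\eta=\tau/16$, and fix the vector $m$ with entries
$m_j=\eta\lceil\rho_j/\eta\rceil$. For $p=(m_je^{i\phi_j})_j\in\Pi(m)$ put
\[
\psi_j(\sigma)=e^{i\phi_j}\big(\rho_je^{i\sigma_j/\rho_j}-m_j\big),\qquad|\sigma|\leq\tau.
\]
Then $p+\psi$ takes its values in $T_\rho$. For $j=1,2$ we have
$|e^{-i\phi_j}\psi_j(\sigma)-i\sigma_j|\leq\eta+\sigma_j^2/\delta$, and hence
\[
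|h_p(\psi(\sigma))-i\sigma|\leq2\eta+\tau^2/\delta=\tau/4.
\]
That is, every torus belonging to $m$ contains a $\tau$-disc at every point of $\Pi(m)$. By
Proposition~\ref{pro:Discs}, the probability that one of these tori is free of zeros is at most
$Ce^{-c|\Pi(m)|}$. As before, $|\Pi(m)|\geq c(W(\nu)+t)$. We again obtain the bound
\eqref{eqn:Summable}, and we sum over $m\in(\eta\ZZ_{>0})^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Order}]
Suppose that $F$ has order $\nu$ on some torus, and choose $j$ such that $|Z_j|$ is maximal on it. In
the $j$th rescaled chart all radii are at most $\sqrt d$, and the order has at least two non-zero
entries. The upper bound follows by applying Proposition~\ref{pro:Chart}, with $t=0$, in each of the
$n+1$ charts.

For the lower bound, assume that $\nu_0$ is the largest entry, and let
$S=\{Z:|Z_i|^2=\nu_i/d\text{ for all }i\}$. By Stirling's formula we have on $S$ that
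\[
\frac{d!}{\nu!}\,|Z^\nu|^2=\frac{d!}{d^d}\prod_{i=0}^n\frac{\nu_i^{\nu_i}}{\nu_i!}\geq\frac{c_2}{w(\nu)},
\]
where $c_2>0$ depends only on $n$. In the zeroth rescaled chart, $S$ has radii
$\sqrt{d\nu_i/\nu_0}\leq\min(\sqrt d,\sqrt{(n+1)\nu_i})$. It is therefore covered by $Cw(\nu)$ balls
$p+B$. By Lemma~\ref{lem:SmallBall}, the sum of the terms of $F$ with $\alpha\neq\nu$ is bounded by $M$
on $S$ with probability at least $e^{-Cw(\nu)}$. The independent event $|a_\nu|^2>M^2w(\nu)/c_2$ has
probability $e^{-M^2w(\nu)/c_2}$. If both events occur, then the term of exponent $\nu$ strictly
dominates the sum of the others on $S$, and hence also on nearby tori with positive radii. By
Rouch\'e's theorem, $F$ has order $\nu$ on these tori.
\end{proof}

\begin{remark}
The number of $\nu\in\Delta_d$ with $w(\nu)\leq t$ is $O(t^2(\log t)^{n-1})$, uniformly in $d$. Summing
Theorem~\ref{thm:Order} over the other points, we find for all $d$ and all $k\geq2$ that
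\[
\PP(H_d\geq k)\leq C\exp\big(-c\,k^{1/2}(\log k)^{-(n-1)/2}\big).
\]
\end{remark}

\section{The limit at the vertices}

Having a given order is an open condition, but it is not closed, since a hole can shrink to a point. We
must show that this almost surely does not happen in the limit $d\to\infty$.

Let $f$ be entire on $\CC^l$, where $l\geq2$, and put
$\Gamma=(\zeta_1\partial_1f,\dots,\zeta_l\partial_lf)$. A zero $\zeta\in(\CC^\times)^l$ of $f$ is
\emph{critical} if $\Gamma(\zeta)$ is a complex multiple of a real vector, cf.\ \cite{Mik00}. We say that
$f$ is \emph{generic} if, on every torus $T_\rho$, the vectors $\Gamma(\zeta)$ at the critical zeros are
linearly independent. In that case none of these vectors vanishes, and each torus contains at most $l$
critical zeros.

\begin{lemma}\label{lem:Generic}
The Gaussian entire function in $l$ variables is almost surely generic.
\end{lemma}

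\begin{proof}
Fix $k\leq l+1$. The $k$-tuples of distinct points $\zeta^1,\dots,\zeta^k$ on a common torus form a real
manifold $Y$ of dimension $l+kl$. Consider the vector
\[
J=\big(f(\zeta^j),\Gamma(\zeta^j)\big)_{j=1}^k\in\CC^{k(l+1)}.
\]
Let $\Sigma$ be the set of vectors $(0,e^{i\phi_j}\gamma_j)_{j=1}^k$ with linearly dependent
$\gamma_1,\dots,\gamma_k\in\RR^l$. If $f$ is not generic, then $J\in\Sigma$ for some $k$ and some point of
$Y$. The set $\Sigma$ is semi-algebraic of dimension at most $k+(k-1)(l+1)$, so that
\[
\dim Y+\dim\Sigma\leq2k(l+1)-1.
\]
Condition on the coefficients of degree at least $2k$, and let $\CC^N$ be the space of the remaining
ones. Polynomials of degree at most $2k-1$ realize arbitrary $1$-jets at $k$ distinct points. Hence
$J\colon Y\times\CC^N\to\CC^{k(l+1)}$ is a submersion, and $J^{-1}(\Sigma)$ is a finite union of
manifolds of dimension at most $2N-1$. Its projection to $\CC^N$ has measure zero.
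\end{proof}

\begin{lemma}\label{lem:Closed}
Let $f_d\to f$ locally uniformly on $\CC^l$, where $f$ is generic and $f(0)\neq0$. Assume that $f_d$ has
order $\nu$ on $T_{\rho_d}$, that all entries of $\nu$ are positive, and that the vectors $\rho_d$ are
bounded. Then $\nu$ is an order of $f$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Jensen} with $R=(1,\dots,1)$, the numbers $\rho_d^\nu$ are bounded away from zero for large
$d$. Passing to a subsequence, we may assume that $x_d=\log\rho_d$ converges to a point $x_*\in\RR^l$.

We use the coordinates $\log\zeta=x+iy$. At a non-critical zero, the map $y\mapsto f(e^{x+iy})$ is a
submersion to $\CC$. Such a zero over $x_*$ would give a zero of $f_d$ over $x_d$ for large $d$. Hence all
zeros of $f$ over $x_*$ are critical. Denote them by $\zeta^1,\dots,\zeta^k$.

Since $\Gamma(\zeta^j)\neq0$, the zero set of $f$ is a graph near $\zeta^j$. Say that it is given by
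$x_l+iy_l=\chi(x'+iy')$; the choice of the last coordinate may depend on $j$. For large $d$, the zero set
of $f_d$ near $\zeta^j$ is the graph of a holomorphic function $\chi_d$, and $\chi_d\to\chi$. For $x$ near
$x_*$ and $y'$ in a small ball, put
\[
u^j(x,y')=\Re\chi(x'+iy')-x_l,
\]
and define $u^j_d$ similarly. The torus over $x$ contains a zero of $f$, respectively $f_d$, near
$\zeta^j$ exactly when $u^j(x,\cdot\,)$, respectively $u^j_d(x,\cdot\,)$, has a zero. In particular,
$u^j_d(x_d,\cdot\,)$ has a constant sign $\epsilon_j$. Along a subsequence, this sign does not depend on $d$.

At $\zeta^j$, the gradient $\nabla_xu^j$ is a non-zero multiple of $\Gamma(\zeta^j)$. These $k$ gradients
are thus linearly independent, and we can choose $v\in\RR^l$ such that $\epsilon_j\<\nabla_xu^j,v\>=2$ at
$\zeta^j$ for every $j$. After shrinking the neighborhoods, we have $\epsilon_j\<\nabla_xu^j_d,v\>\geq1$
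on them for large $d$. Hence, for some small $t_0>0$,
\[
\epsilon_j\,u^j_d(x_d+tv,\cdot\,)>t\qquad\text{for }0\leq t\leq t_0.
\]
Outside these neighborhoods, neither $f$ nor $f_d$ has zeros on tori close to the one over $x_*$. It
follows that $f_d$ has no zero over the segment from $x_d$ to $x_d+t_0v$, so that it has order $\nu$ over
the endpoint. In the limit we get $\epsilon_ju^j(x_*+t_0v,\cdot\,)\geq t_0$. Therefore $f$ has no zero
over $x_*+t_0v$, and its order there is $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Take independent copies $f^{(0)},\dots,f^{(n)}$ of $f_\infty$, with Gaussian variables $a^{(j)}_\beta$.
For $\alpha\in\Delta_d$, let $j$ be the first position of a largest entry, let $\beta$ be obtained by
deleting this entry, and put $a_\alpha=a^{(j)}_\beta$. This defines the forms \eqref{eqn:F} of all degrees
on one probability space.

Let $f^{(j)}_d$ be the form of degree $d$ in the $j$th rescaled chart. For $|\beta|<d/2$, its term of
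exponent $\beta$ carries the variable $a^{(j)}_\beta$. Almost surely $|a^{(i)}_\beta|=O(1+|\beta|)$ for
all $i$. Hence all coefficients of $f^{(j)}_d$ are $O\big((1+|\beta|)/\sqrt{\beta!}\big)$, uniformly in
$d$. By dominated convergence, $f^{(j)}_d\to f^{(j)}$ locally uniformly, almost surely.

Fix $j$, and fix $\nu\in\NN^n$ with at least two non-zero entries. Let $E_d$ and $E$ be the events that
$\nu$ is an order of $f^{(j)}_d$ and of $f^{(j)}$, respectively. We claim that
\begin{equation}\label{eqn:Events}
\PP(E\setminus E_d)\to0\quad\text{and}\quad\PP(E_d\setminus E)\to0.
\end{equation}
The first limit holds because having the order $\nu$ is an open condition. For the second, let
$E_{d,t}\subset E_d$ be the event that the order is attained on a torus with all radii at most $t$. We
restrict to the coordinates in the support of $\nu$ by Lemma~\ref{lem:Face}, and we apply
Lemmas~\ref{lem:Generic} and~\ref{lem:Closed}. This shows that, almost surely, $E$ occurs if $E_{d,t}$
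occurs for infinitely many $d$. Hence $\PP(E_{d,t}\setminus E)\to0$.

On $E_d\setminus E_{d,t}$ there are two possibilities. Either the largest radius lies between $t$ and
$\sqrt d$, or the torus has radii at most $\sqrt d$ in another chart, where its order has the entry
$d-|\nu|$. By Proposition~\ref{pro:Chart},
\[
\PP(E_d\setminus E_{d,t})\leq Ce^{-ct}+Ce^{-c\sqrt{d-|\nu|}}.
\]
Letting first $d$ and then $t$ tend to infinity proves \eqref{eqn:Events}. In particular,
$\PP(E)\leq Ce^{-cW(\nu)}$ by Theorem~\ref{thm:Order}.

Let $X_j$ be the copy of $X$ belonging to $f^{(j)}$, and let $q\geq1$. For fixed $t$ and large $d$, the
points of $\Delta_d$ with $w\leq t$ correspond bijectively to the pairs $(j,\nu)$ with $W(\nu)\leq t$. By
\eqref{eqn:Events}, their contribution to $H_d$ converges in $L^q$ to their contribution to
$X_0+\dots+X_n$. In both sums, the remaining terms have $L^q$-norm at most
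\[
(n+1)\sum_{\nu\in\NN^n,\ W(\nu)>t}\big(Ce^{-cW(\nu)}\big)^{1/q},
\]
which is independent of $d$ and tends to zero as $t\to\infty$. Thus $X\in L^q$, and
$H_d\to X_0+\dots+X_n$ in $L^q$.

It remains to show that $X$ is unbounded. Fix $N$, and let
$g=\sum_{|\alpha|\leq N}\varepsilon^{\alpha_1^2+\dots+\alpha_n^2}\zeta^\alpha$. If $\varepsilon>0$ is small,
then the term of exponent $\nu$ dominates the sum of the others on the torus with radii
$\varepsilon^{-2\nu_i}$. Hence every $\nu$ with $|\nu|\leq N$ is an order of $g$. With positive
probability, $f_\infty$ is so close to $g$ on these tori that it has the same orders on them.
\end{proof}

\end{document}
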